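\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal Exponents in K.~Saito's Conjecture]{Optimal Exponents in K.~Saito's Conjecture and Criteria for Nonnegative Eta Products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Berkovich and Garvan proved K.~Saito's conjecture that certain eta products $S_N$ have nonnegative Fourier coefficients. We show that, for large $N$, a positive real power $S_N^\delta$ has this property exactly when $\delta\ge\delta_N$, where $\delta_N\sim 3\log^2N/(2\pi^2\phi(N))$. We also find all nonnegative eta products at every prime power level, and at all but finitely many levels that are products of two primes. At a level of neither kind they do not form a finitely generated monoid.
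\end{abstract}

\maketitle

\section{Introduction}

Let $\tau$ lie in the upper half plane, let $q=\exp(2\pi i\tau)$, and write
\[
E(q):=\prod_{n\ge1}(1-q^n),\qquad \eta(\tau):=q^{1/24}E(q).
\]
We drop the leading power of $q$ and call
\begin{equation}\label{f}
f(q)=\prod_{d\mid N}E(q^d)^{e(d)}\qquad(e(d)\in\mathbb Z)
\end{equation}
an eta product of level $N$. We say that $f$ is nonnegative, and write $f\succeq0$, if none of its coefficients is negative. K.~Saito \cite{S1} raised the problem of nonnegativity for eta products attached to elliptic root systems. The basic example is the generating function for $t$-cores \cite{GKS},
\begin{equation}\label{core}
C_t(q):=\frac{E(q^t)^t}{E(q)}\succeq0 .
\end{equation}
Saito conjectured (see \cite{S2}) that
\[
S_N(q):=\frac{E(q^N)^{\phi(N)}}{\prod_{d\mid N}E(q^d)^{\mu(d)}}
=E(q^N)^{\phi(N)}\prod_{(n,N)=1}\frac1{1-q^n}
\]
is nonnegative for every $N$. Ibukiyama \cite{I} proved this for prime powers. Berkovich and Garvan \cite{BG1} proved it in general by factoring $S_N$ into theta series, and they found further families in \cite{BG2}. Yasuda \cite{Y} then settled Saito's related conjecture for regular systems of weights.

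Our first theorem shows that, for large $N$, even high roots of $S_N$ are nonnegative, and it says exactly which ones.

\begin{theorem}\label{thm1}
There are absolute constants $A$ and $N_0$ with the following properties. Let $N,m\ge2$ be integers, let $\delta>0$ and $\beta\ge0$ be real, and put $f=S_N(q)^\delta/S_N(q^m)^\beta$.
\begin{enumerate}
\item[(i)] If $\delta\ge A\log^2N/\phi(N)$, then $f\succeq0$ if and only if $m\beta\le\delta$.
\item[(ii)] If $N\ge N_0$, then $f\succeq0$ if and only if $m\beta\le\delta$ and the coefficient of $q^N$ in $f$ is nonnegative.
\item[(iii)] If $N\ge N_0$, the set of $\delta>0$ with $S_N^\delta\succeq0$ is an interval $[\delta_N,\infty)$, and
\[
\delta_N\sim\frac{3}{2\pi^2}\,\frac{\log^2N}{\phi(N)}\qquad(N\to\infty).
\]
\end{enumerate}
\end{theorem}

The theorem of Berkovich and Garvan concerns $\delta=1$, $\beta=0$. Allowing $\beta>0$ leads to complete classifications. For $f$ as in \eqref{f}, real exponents being permitted, define
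\[
\Delta_c:=\sum_{d\mid N}\frac{e(d)}d\Bigl(\frac{(c,d)^2}{c^2}-1\Bigr),\qquad
\Delta_\infty:=-\sum_{d\mid N}\frac{e(d)}d .
\]
If $\zeta$ is a primitive $c$th root of unity, then $\log|E(\zeta e^{-s})|\sim-\pi^2/(6c^2s)$ as $s\to0^+$. A nonnegative $f$ satisfies $|f(q)|\le f(|q|)$ and $f(|q|)\ge1$. It therefore satisfies the \emph{cusp inequalities}
\begin{equation}\label{cusp}
\Delta_\infty\ge0,\qquad \Delta_c\ge0\quad(c\mid N).
\end{equation}

\begin{theorem}\label{thm2}
Let $p$ be any prime. An eta product of level $p^r$ is nonnegative if and only if \eqref{cusp} holds. The nonnegative eta products of this level are the products of $1/E(q^{p^r})$, the $C_p(q^{p^i})$ with $0\le i<r$, and the $F_p(q^{p^i})$ with $0\le i<r-1$, where
\[
F_p(q):=\frac{C_p(q)^p}{C_p(q^p)}=\frac{E(q^p)^{p^2+1}}{E(q)^pE(q^{p^2})^p}.
\]
\end{theorem}

The order of $\prod\eta(d\tau)^{e(d)}$ at the cusp $1/c$ has the sign of $\Delta_c-\Delta_\infty$. So a holomorphic eta product of prime power level is nonnegative exactly when it does not vanish at the cusp $0$. If distinct primes $p,p'$ divide $N$, then \eqref{cusp} is not sufficient, because it holds for $C_p(q^{p'})^{p'}/C_p(q)=1-q+\cdots$.

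\begin{theorem}\label{thm3}
For all but finitely many pairs of distinct primes $p,p'$, an eta product of level $pp'$ is nonnegative if and only if \eqref{cusp} holds and $e(1)\le0$.
\end{theorem}

No other level admits a finite list of generators.

\begin{theorem}\label{thm4}
Let $N\ge2$. The monoid of nonnegative eta products of level $N$ is finitely generated if and only if $N$ is a prime power or a product of two primes.
\end{theorem}

We have not computed $A$ or $N_0$, so for small $N$ the inequality $S_N\succeq0$ still rests on \cite{BG1}. Some restriction on $N$ is needed in (ii) and (iii): the coefficient of $q^2$ in $S_2^{3/2}$ is positive, while that of $q^5$ is negative. We do not know whether Theorem \ref{thm3} has any exceptions.

The proofs use the saddle point method. The closest earlier work in method is Tyler's analysis of $C_t$, uniform in $t$ \cite{T}; Section \ref{sec:pp} follows him in bounding the integrand through the invariant function $(\Im z)^{1/4}|\eta(z)|$. For a fixed series, the use of $|f(q)|\le f(|q|)$ in place of nonnegativity is familiar from the work of De Angelis on large powers; see \cite{DA}. Signs of real powers of other infinite products were studied by Schlosser and Zhou \cite{SZ}.

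\subsection*{Notation}
We put $q=e^{-w}$, $w=s+i\theta$ and $u=\theta/s$. The distance from $\theta$ to $2\pi\mathbb Z$ is $\|\theta\|$. With $\sigma(n)$ the sum of the divisors of $n$, let $L(w):=-\log E(q)=\sum\sigma(n)q^n/n$. The transformation law of $\eta$ reads
\begin{equation}\label{mod}
L(w)=\frac{\pi^2}{6w}+\frac12\log\frac w{2\pi}-\frac w{24}+L\Bigl(\frac{4\pi^2}w\Bigr).
\end{equation}
Implied constants are absolute, and $O^*(x)$ denotes a number of modulus at most $x$.

\section{A Saddle Point Criterion}

Let $N\ge2$ and $m\in\{2,3,\dots,\infty\}$, where only $0$ counts as a multiple of $\infty$. Let $\mathcal R$ be either $\{1,\dots,N-1\}$ or the set of its elements prime to $N$. Put $k=|\mathcal R|/2$ and
\[
R(w):=\sum_{a\in\mathcal R}\frac{q^a-q^N}{1-q^N},\qquad
\Phi(w):=\sum_{j\ge1,\ m\nmid j}\frac{R(jw)}j .
\]
Then $e^\Phi=G(q)/G(q^m)^{1/m}$, with $G=C_N$ in the first case and $G=S_N$ in the second; the denominator is absent if $m=\infty$. We call $\Phi$ the \emph{core block} or the \emph{Saito block} of type $(N,m)$. For a block, or a linear combination of blocks, write
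\[
D:=\Phi(s)-\Re\Phi(w).
\]
Since $\mathcal R$ is symmetric, $R=\frac12\sum_{a\in\mathcal R}\rho_a$, where
\[
\rho_a=\rho_{N-a}:=1-\frac{(1-q^a)(1-q^{N-a})}{1-q^N}
=1-\frac2{\coth\frac{aw}2+\coth\frac{(N-a)w}2}.
\]

\begin{lemma}\label{lem1}
If $a\le N/2$, then
\[
\rho_a(s)-\Re\rho_a(w)\ge\frac{\tanh^3(as/2)}{2\cosh^2(as/2)}\sin^2\frac{a\theta}2 .
\]
In particular $D\ge0$ for every block.
\end{lemma}

\begin{proof}
Let $z_1,z_2$ be the two cotangents, and let $c_1\ge c_2$ be their values at $\theta=0$. For $z=\coth(x+iy)$ we have
\[
\coth x\cdot\Re z-|z|^2=\frac{\sin^2y}{\sinh^2x+\sin^2y}\ge\frac{\sin^2y}{\cosh^2x}.
\]
Put $\kappa=\sin^2(a\theta/2)/\cosh^2(as/2)$. By this inequality and Cauchy--Schwarz,
\[
\Re(z_1+z_2)\ge\frac{|z_1|^2}{c_1}+\frac{|z_2|^2}{c_2}+\frac\kappa{c_1}
\ge\frac{|z_1+z_2|^2}{c_1+c_2}+\frac\kappa{c_1}.
\]
Now divide by $|z_1+z_2|^2$, which is at most $4c_1^2$.
\end{proof}

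Let $X\ge1$ and $0<\epsilon\le1$. We call a set $\mathcal A$ of positive integers \emph{$\epsilon$-spread at $X$} if, for all $\theta$,
\begin{equation}\label{spread}
\sum_{a\in\mathcal A,\ a\le X}(a/X)^3\sin^2(a\theta/2)\ge\epsilon X\min(1,X^2\|\theta\|^2).
\end{equation}

\begin{lemma}\label{lem2}
A set $\mathcal A$ is $\epsilon$-spread at $X$
\begin{enumerate}
\item[(i)] with $\epsilon\gg X^{-6}$, if $1\in\mathcal A$;
\item[(ii)] with $\epsilon\gg1$, if $\mathcal A=\{j:m\nmid j\}$ and $2\le m\le\infty$;
\item[(iii)] with $\epsilon\gg(\log\log N)^{-2}$, if $\mathcal A=\{a:(a,N)=1\}$, $N$ is large and $X\ge N^{1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The term $a=1$ gives (i), so in the other parts we may take $X$ large. Suppose that for each even $h\in[0,X/2]$ there are at least $\epsilon X$ odd $a\in[X/4,X/2]$ with $a,a+h\in\mathcal A$. Since
\[
\sin^2(h\theta/2)\le2\sin^2(a\theta/2)+2\sin^2((a+h)\theta/2),
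\]
the best choice of $h$ shows that the sum in \eqref{spread} is $\gg\epsilon X\min(1,X^2\|2\theta\|^2)$. This gives \eqref{spread}, up to a constant, unless $\|\theta-\pi\|\le1/X$. In that case the odd $a$ contribute $\gg\epsilon X$.

In (ii), one of any three consecutive odd numbers $a$ has $a,a+h\in\mathcal A$. For (iii), let $h$ be any even integer and $J$ an interval of length $|J|\ge N^{1/4}$. Inclusion and exclusion give
\begin{equation}\label{sieve}
\#\{a\in J:(a(a+h),2N)=1\}\ge\frac{|J|}2\prod_{2<p\mid N}\Bigl(1-\frac2p\Bigr)-N^{o(1)}\gg\frac{|J|}{(\log\log N)^2},
\end{equation}
as required.
\end{proof}

\begin{lemma}\label{lem3}
Let $\Phi$ be a block, $0<s\le9$ and $T=\min(N,2+1/s)$. Suppose that $\mathcal R$ is $\epsilon$-spread at $T/2$. Then
\begin{enumerate}
\item[(i)] $|\Phi^{(\nu)}(w)|\ll T/s^\nu$ for $\nu=2,3$ and $|u|\le1$;
\item[(ii)] $D\gg\epsilon T\min(1,u^2)$ for $|\theta|\le\pi$;
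\item[(iii)] $\int_{-\pi}^\pi e^{-\lambda D}d\theta\ll s$ for $\lambda\ge C\log T/(\epsilon T)$, where $C$ is absolute.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $a\le N/2$. In the sector $|\arg w|\le\pi/3$ we have $|1-e^{-w}|\asymp\min(1,|w|)$. Hence $1-\rho_a\ll a|w|$ there, and $\rho_a\ll e^{-a|w|/2}$ when $a|w|\ge1/2$. Cauchy's estimate on a disc of radius $|w|/4$ gives $\rho_a^{(\nu)}(w)\ll s^{-\nu}as\,e^{-as/3}$ for $|u|\le1$. Thus
\[
s^\nu\Phi^{(\nu)}(w)\ll\sum_{a\le N/2}\sum_{j\ge1}as\,e^{-ajs/3}\ll\sum_{a\le N/2}e^{-as/6}\ll T.
\]

(ii) Put $X=T/2$ and $J=1+1/(Ns)$, so that $XJ\asymp1/s$. By Lemma \ref{lem1} we may keep only the terms with $a\le X$ and $j\le J$. Summing over $j$ by Lemma \ref{lem2}(ii), we get
\[
D\gg\frac1J\sum_{a,j}\Bigl(\frac{aj}{XJ}\Bigr)^3\sin^2\frac{aj\theta}2
\gg\sum_a\Bigl(\frac aX\Bigr)^3\min(1,J^2\|a\theta\|^2).
\]
The cases $X|\theta|\ge1$ and $0<X|\theta|<1$ both give
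\[
\min(1,J^2\|a\theta\|^2)\ge\sin^2\frac{a\theta}2\cdot\frac{\min(1,J^2X^2\theta^2)}{\min(1,X^2\theta^2)},
\]
and \eqref{spread} finishes the proof.

(iii) The range $|u|\le1$ contributes at most $2s$. Elsewhere $e^{-\lambda D}\le1/T$ by (ii), which is enough if $Ns\ge1$. So let $Ns<1$. Then $T=N$, and $k\ge\epsilon N/4$ by \eqref{spread}. Partial fractions give
\[
k-\Re R(w)=\sum_{h\in\mathbb Z}\frac{\omega_h\,s}{|w-2\pi ih/N|^2},\qquad
\omega_h=\frac1N\sum_{a\in\mathcal R}\Bigl(1-\cos\frac{2\pi ah}N\Bigr).
\]
If $N\nmid h$, then $\omega_h\ge k/N$. For a Saito block this is because the Ramanujan sum equals $\phi(N)\mu(n)/\phi(n)\le\phi(N)/2$, with $n=N/(h,N)>1$.

Let $\Gamma$ be the lattice of points $v=jw-2\pi ih/N$, of covolume $\Omega=2\pi s/N$. Let $\Gamma_1,\Gamma_2$ be the proper subgroups defined by $m\mid j$ and by $N\mid h$. Call $v$ \emph{good} if it lies in neither. We have $k-R(js)\le kNjs$. Keeping the terms $j\le1/(Ns)$ of $D$, we find
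\begin{equation}\label{latt}
D\ge\frac{ks}{2N}\sum_{v\text{ good},\ |v|\le1/N}|v|^{-2}-k .
\end{equation}

Take a basis $v_1,v_2$ of $\Gamma$ with $v_1$ shortest and $|v_1||v_2|\le2\Omega$. Any two of $v_1,v_2,v_1+v_2$ generate $\Gamma$, so one of them, say $v_0$, is good. For $r\ge2|v_2|$ the disc $|v|\le r$ contains $\gg r^2/\Omega$ lattice points. Sort them into four classes by membership of $\Gamma_1$ and $\Gamma_2$. Each class can be moved to good points by one translation of length at most $2r$. For the points in both subgroups use $v_0$. For those in $\Gamma_1$ only, $v_0$ works unless some $v'=v+v_0$ lies in $\Gamma_2$, and then $v'$ works. The case of $\Gamma_2$ is the same.

Hence there are $\gg r^2/\Omega$ good points with $|v|\le3r$. Put $H=|v_1|/s\ge1$, so that $1/(6N|v_2|)\ge H/(24\pi)$. Partial summation in \eqref{latt} yields $k\log H\ll D+k$. With (ii), this gives $D\gg\epsilon N(1+\log H)$ for $|u|\ge1$, and so $e^{-\lambda D}\le N^{-1}H^{-3}$.

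If $H\le x$, then either $2\pi\le Nsx$, or $j\theta$ is within $xs$ of $(2\pi/N)\mathbb Z$ for some $1\le j\le x$. The set of such $\theta\in[-\pi,\pi]$ has measure at most $2Nsx^2$. Thus $\int H^{-3}d\theta\ll Ns$, and (iii) follows.
\end{proof}

Now let $\Phi=\sum\lambda_i\Phi_i$ be a finite combination of blocks with real $\lambda_i>0$, and put $\lambda=\sum\lambda_i$. Write $e^\Phi=\sum a(n)q^n$ and $-\Phi'=\sum b_jq^j$. From the definition of a block,
\[
b_1=\lambda,\qquad -\lambda j^3\le b_j\le\lambda\sigma(j).
\]
We have $\Phi(s)\ge0$, and $\Phi(s)\to\infty$ as $s\to0^+$. So for $n\ge1$ the function $\Phi(s)+ns$ has a minimum. There
\begin{equation}\label{saddle}
n=-\Phi'(s)\le-\lambda L'(s)\le2\lambda/s^2 .
\end{equation}
For this $s$, the formulas of Cauchy and Taylor show that $a(n)$ is a positive multiple of
\begin{equation}\label{int}
\int_0^{\pi/s}e^{-D}\cos I\,du,\qquad\text{where}\quad
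D-iI=\int_0^u(u-v)\,s^2\Phi''(s+isv)\,dv .
\end{equation}

\begin{prop}\label{crit}
If $n\le\lambda/40$, then $a(n)>0$. If $n>\lambda/40$, put $U_i=\min(N_i,2+\sqrt{n/(2\lambda)})$. Suppose that each $\mathcal R_i$ is $\epsilon$-spread at every $X\in[U_i/2,N_i/2]$, and that
\[
\sum_i\frac{\lambda_iU_i}{\log U_i}\ge A_0\epsilon^{-6},
\]
where $A_0$ is a large absolute constant. Then again $a(n)>0$.
\end{prop}

For core blocks Lemma \ref{lem2}(ii) always allows $\epsilon\gg1$.

\begin{proof}
Let $1\le n\le\lambda/40$, and assume that $a(j)\ge20a(j-1)$ for $1\le j<n$. Then
\[
na(n)=\sum_jb_ja(n-j)\ge\lambda a(n-1)\Bigl(1-\sum_{j\ge2}j^320^{1-j}\Bigr)\ge\frac\lambda2a(n-1).
\]
So $a(n)\ge20a(n-1)$, and the first claim follows by induction.

If $n>\lambda/40$, then \eqref{saddle} gives $s<9$ and $T_i\ge U_i$. Put $\mu_i=C\log T_i/(\epsilon T_i)$ and $M=\sum\lambda_i/\mu_i\ge2$. By convexity,
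\[
e^{-D/2}\le\sum_i\frac{\lambda_i}{M\mu_i}e^{-\mu_iD_i},
\]
so $\int_0^{\pi/s}e^{-D/2}du\ll1$ by Lemma \ref{lem3}(iii). Let $W=\sum\lambda_iT_i\gg A_0\epsilon^{-6}$. For $u\le1$, Lemma \ref{lem3}(i) gives $D\ll Wu^2$ and $I\ll Wu^3$. Hence, for a small absolute $c$, the range $u\le cW^{-1/3}$ contributes $\gg W^{-1/2}$ to \eqref{int}. On the remaining range $D\gg\epsilon W^{1/3}\gg W^{1/6}$, so its contribution is $O(\exp(-c'W^{1/6}))$ with $c'>0$ absolute. The first range dominates when $A_0$ is large.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

For $f=S_N(q)^\delta/S_N(q^m)^\beta$ we have
\[
(mN)^2\Delta_{mN}=(\delta-m\beta)\Bigl(N\phi(N)-\sum_{d\mid N}d\mu(d)\Bigr).
\]
The last factor is positive, so $m\beta\le\delta$ is necessary. We fix $\vartheta=m\beta/\delta\in[0,1]$ and let $\delta$ vary. Then $\log f$ is the combination of the Saito blocks of types $(N,\infty)$ and $(N,m)$ with weights $(1-\vartheta)\delta$ and $\vartheta\delta$.

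For bounded $N$, part (i) follows from Lemma \ref{lem2}(i) and Proposition \ref{crit} once $A$ is large. So let $N$ be large. All estimates below are uniform in $m$ and $\vartheta$. Put
\[
\ell=\log N,\qquad K=\delta\phi(N),\qquad Z=\frac{\pi^2}6\Bigl(1-\frac\vartheta{m^2}\Bigr),\qquad \kappa=\frac{ZK}N .
\]
Write $f=P(q)Q(q^N)$, where
\[
Q(x)=\frac{E(x)^K}{E(x^m)^{\vartheta K/m}}=\sum Q_ix^i,\qquad P(q)=\sum P_nq^n .
\]
Then
\[
\log P=\delta\sum_{d\mid N}\mu(d)\Bigl(L(dw)-\frac\vartheta mL(dmw)\Bigr).
\]
The coefficients of $\log P$ lie between those of $\delta U$ and $\delta L$, where $U=\sum_{(a,N)=1}q^a$. In particular $P\succeq0$.

\begin{lemma}\label{lem4}
Let $\ell^2/10\le K\le\ell^2$ and $1\le n\le N\ell^{1/2}$. Then
\[
\log P_n\le2\sqrt{\kappa n}-\ell+O(\ell^{2/3}),
\]
with equality if $n\ge N$.
\end{lemma}

\begin{proof}
For $x>0$ we have $L(x)=\pi^2/(6x)+O(\log(2+1/x))$. Since $\delta=N^{-1}\ell^{O(1)}$ and $N$ has $N^{o(1)}$ divisors,
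\begin{equation}\label{Pest}
\log P(e^{-s})=\kappa/s+o(1)\qquad(s\ge N^{-2}).
\end{equation}
Taking $s=\sqrt{\kappa/n}$ gives $\sum_{i\le n}P_i\ll e^{2\sqrt{\kappa n}}$. The upper bound now follows from
\[
nP_n\le\delta\sum_j\sigma(j)P_{n-j}\ll\delta n\ell\sum_{i\le n}P_i .
\]

Next let $N/4\le y\le N\ell^{1/2}$, and put $s=\sqrt{\kappa/y}$, $V=\sqrt{\kappa y}$ and $\xi=2V^{-1/2}$. The weights $P_ie^{-is}$ have sum $e^{V+o(1)}$. By \eqref{Pest}, each of the tails $\pm(i-y)\ge2\xi y$ has weight at most
\[
e^{\mp\xi V-2\xi^2V}P(e^{-s(1\mp\xi)})=e^{V-4+o(1)}.
\]
Hence the $P_i$ with $i\le(1+2\xi)y$ have sum at least $\frac12e^{2V-2\xi V}$. As $\sqrt V\ll\ell^{5/8}$, we obtain
\begin{equation}\label{Psum}
\log\sum_{i\le y}P_i\ge2\sqrt{\kappa y}-O(\ell^{5/8})\qquad(N/2\le y\le N\ell^{1/2}).
\end{equation}
The same argument applies to $P^{1-1/\ell}$, with $\kappa(1-1/\ell)$ in place of $\kappa$.

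Let $j\ge N/\ell$. If $j$ is even, the coefficient of $q^j$ in $U^2$ is $\gg j/\ell$, by \eqref{sieve} with $h=-j$. If $j$ is odd, we first choose an odd part $a\le j/2$ prime to $N$, and see that the coefficient in $U^3$ is $\gg j^2/\ell^2$. So the coefficient of $q^j$ in $\exp(\delta U/\ell)$, and hence in $P^{1/\ell}$, is at least $N^{-1}\ell^{-O(1)}$. For $n\ge N$, multiply by $P^{1-1/\ell}$ and use \eqref{Psum} with $y=n-N/\ell$. This gives the lower bound.
\end{proof}

The coefficient of $q^N$ in $f$ is $P_N-K$. The ratio $P_N/K$ is a nonconstant polynomial in $K$ with nonnegative coefficients. By Lemma \ref{lem4} it is less than $1$ at $K=\ell^2/10$ and greater than $1$ at $K=\ell^2/2$. So the coefficient of $q^N$ is nonnegative exactly when $K\ge K_*$, where $K_*$ lies between these values and
\begin{equation}\label{Kstar}
2\sqrt{ZK_*}=\ell+O(\ell^{2/3}).
\end{equation}
For $\vartheta=0$ this says that $K_*\sim3\ell^2/(2\pi^2)$. All three parts will follow if we show that $f\succeq0$ for $K\ge K_*$. The set of $K$ with $f\succeq0$ is closed under addition, so we may assume that $K_*\le K\le\ell^2$. The coefficients $a(n)$ of $f$ with $n\le N$ are then nonnegative. Two cases remain.

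\medskip\noindent
{\it Case 1.} $N<n\le N\ell^{1/2}$. We have $a(n)=\sum_iQ_iP_{n-iN}$. The series $Q$ is majorized by $E(x)^{-K}$, which is bounded at $x=1/K$; so $Q_i\ll K^i$. For $0<iN<n$,
\[
2\sqrt{\kappa n}-2\sqrt{\kappa(n-iN)}\ge iN\sqrt{\kappa/n}\gg i\ell^{3/4}.
\]
By Lemma \ref{lem4} the terms with these $i$ add up to $o(P_n)$. If $iN=n$, then $i\ge2$, and \eqref{Kstar} gives $P_n\ge N^{\sqrt2-1-o(1)}$, whereas $|Q_i|\le N^{o(1)}$. Hence $a(n)\sim P_n>0$.

\medskip\noindent
{\it Case 2.} $n>N\ell^{1/2}$. In Proposition \ref{crit} we have $N^{1/2}\le U_i\le N$ and
\[
\delta U_i\ge\min(K,\sqrt{\delta n/2})\gg\ell^{5/4}.
\]
Lemma \ref{lem2}(iii) allows $\epsilon\gg(\log\ell)^{-2}$. Since $\ell^{1/4}/(\log\ell)^{12}\to\infty$, the proposition gives $a(n)>0$. This proves Theorem \ref{thm1}.

\section{Proof of Theorem \ref{thm2}}\label{sec:pp}

An eta product of level $p^r$ can be written as
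\[
f=E(q^{p^r})^{-y_r}\prod_{i<r}C_p(q^{p^i})^{y_i}\qquad(y_i\in\mathbb Z).
\]
Put $\Sigma_j=\sum_{i<j}y_ip^i$. Then $\Delta_\infty=y_r/p^r$ and $\Delta_{p^j}=(p^2-1)\Sigma_j/p^{2j}$. Assume \eqref{cusp}. Set $v_i=\lfloor\Sigma_{i+1}/p^{i+1}\rfloor\ge0$ for $0\le i<r-1$, and $v_{-1}=v_{r-1}=0$. The integers
\[
u_i:=y_i+v_{i-1}-pv_i=\lfloor\Sigma_{i+1}/p^i\rfloor-pv_i
\]
are nonnegative, and
\[
f=E(q^{p^r})^{-y_r}\prod_{i<r}C_p(q^{p^i})^{u_i}F_p(q^{p^i})^{v_i}.
\]
In view of \eqref{core}, it remains to prove that $F_p\succeq0$.

Jacobi's triple product identity gives $F_2=\sum_{n\in\mathbb Z}q^{n^2}$. For $p=3$ we use the cubic theta functions
\[
\mathsf a(q)=\sum_{i,j\in\mathbb Z}q^{i^2+ij+j^2},\qquad \mathsf b(q)=\frac{E(q)^3}{E(q^3)},\qquad \mathsf c(q)=3q^{1/3}C_3(q).
\]
They satisfy $\mathsf a^3=\mathsf b^3+\mathsf c^3$ and $\mathsf b(q)=\mathsf a(q^3)-\mathsf c(q^3)$ \cite{BBG}. Hence
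\[
F_3=\mathsf b(q^3)^3/\mathsf b(q)=\mathsf a(q^3)^2+\mathsf a(q^3)\mathsf c(q^3)+\mathsf c(q^3)^2\succeq0 .
\]

Theorem \ref{thm1} covers large $p$. To cover every $p\ge5$ we estimate \eqref{int} explicitly. In the rest of this section
\[
K=p^2+1,\qquad k=\tfrac12(p-1)^2,\qquad \Phi=\log F_p=pL(w)-KL(pw)+pL(p^2w).
\]
Thus $\Phi$ is $p$ times the core block of type $(p,p)$. Clearly $a(n)>0$ for $n<p$. Let $n\ge p$. By \eqref{mod} we have $-L'(1.08)<1$, so \eqref{saddle} gives $s<1.08$. Put $t=ps$, $\zeta=1+iu$, and
\[
J_1=\int_0^{0.6}e^{-D}\cos I\,du,\qquad J_2=\int_{0.6}^{\pi/s}e^{-D}du .
\]
We shall show that $J_1>J_2$.

\subsection*{The lower bound for $J_1$}
Let $0\le u\le0.6$. Put $L_x=x^2L''(x\zeta)$ and $\chi(x)=x^2L''(x)$. Both $\chi(x)$ and $x\chi(x)$ decrease for $x\ge3$, and
\[
\chi(5.37)<0.139,\qquad\chi(29/3)<0.006,\qquad\chi(26.8)<10^{-8}.
\]
We have
\begin{equation}\label{Lx}
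|L_x|\le\chi(x),\qquad
L_x=\frac{\pi^2}{3x\zeta^3}-\frac1{2\zeta^2}+O^*\bigl(\chi(29/x)\bigr)\quad\text{if }x\le5.4 .
\end{equation}
The first bound is clear. The second comes from \eqref{mod}, since $4\pi^2/|\zeta|^2>29$ and, for $c\ge|\zeta|^2$,
\[
\Bigl|\frac{d^2}{d\zeta^2}e^{-c/\zeta}\Bigr|=\frac{c\,|c-2\zeta|}{|\zeta|^4}e^{-c/|\zeta|^2}\le\frac{c^2}{|\zeta|^4}e^{-c/|\zeta|^2}.
\]
In \eqref{int}, terms $\zeta^{-3}$ and $\zeta^{-2}$ of $s^2\Phi''$ contribute $u^2/(2\zeta)$ and $\log\zeta-iu$ to $D-iI$. We use this to find $V$ with
\begin{equation}\label{V}
D\le Vu^2,\qquad|I|\le0.55Vu^2,\qquad\text{and}\quad D\ge0.27Vu^2\ \text{ if }p\ge7 .
\end{equation}

Suppose first that $t>5.4$, which forces $p\ge7$. Put $B=\pi^2p/(3s)=\pi^2p^2/(3t)$. Then $p<0.3283B$, so $B>21$. By \eqref{Lx},
\[
s^2\Phi''=pL_s-KL_t+pL_{pt}=B\zeta^{-3}-\tfrac p2\zeta^{-2}+O^*(0.233B).
\]
Since $\Re(1/\zeta)>0.735$ and $|\Im(1/\zeta)|<0.442$, we obtain \eqref{V} with $V=0.62B$.

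Now suppose that $t\le5.4$. By \eqref{Lx}, the number $pL_{pt}-\pi^2/(3t\zeta^3)$ is always $O^*(0.75p)$, and it is $O^*(1.1)$ if $t\ge3$. Treating $t\ge3$ and $t<3$ separately, we get
\[
s^2\Phi''=\tfrac12(K-p)\zeta^{-2}+O^*(0.14K+1.1).
\]
The ratio of $0.14K+1.1$ to $\frac12(K-p)$ is below $0.452$, and below $0.377$ if $p\ge7$. Also $\log(1+u^2)\ge0.854u^2$ and $u-\arctan u\le0.166u^2$. So \eqref{V} holds with $V=\frac14(K-p)+0.07K+0.55$. This equals $7.62$ for $p=5$, and is at most $0.83k$ for $p\ge7$.

Let $x_1=\sqrt{\pi/1.1}=1.689\ldots$. From $\frac{\sqrt\pi}2\Re(1+0.55i)^{-1/2}=0.8034\ldots$ one finds
\[
\int_0^{1.65}e^{-x^2}\cos(0.55x^2)\,dx>0.803;\qquad\text{also}\quad\int_{x_1}^\infty e^{-0.27x^2}dx<0.366 .
\]
We substitute $x=u\sqrt V$ in $J_1$. Always $0.6\sqrt V>1.65$, and $0.6\sqrt V<x_1$ if $p=5$. Therefore
\begin{equation}\label{J1}
J_1>\begin{cases}
0.55/\sqrt B,& t>5.4,\\
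0.47/\sqrt k,& t\le5.4,\ p\ge7,\\
0.29,& p=5.
\end{cases}
\end{equation}

\subsection*{The upper bound for $J_2$}
Define the height of a lattice in $\mathbb C$ as its covolume divided by the squared length of a shortest nonzero vector. Let $Y(z)\ge\sqrt3/2$ be the height of $\mathbb Zz+\mathbb Z$. Put
\[
g(z)=\log\bigl((\Im z)^{1/4}|\eta(z)|\bigr),\qquad
\gamma(Y)=\tfrac14\log Y-\tfrac{\pi}{12}Y\quad(Y\ge3/\pi),
\]
and set $\gamma(Y)=\gamma(3/\pi)$ for $Y<3/\pi$. Then $\gamma$ is nonincreasing. Since $g$ is invariant under $\mathrm{SL}_2(\mathbb Z)$, $L(\pi\sqrt3)<0.0044$, and the truncation changes $\gamma(Y(z))$ by less than $0.0012$, we have
\begin{equation}\label{g}
\gamma(Y(z))-0.0056\le g(z)\le\gamma(Y(z))+0.0044 .
\end{equation}

With $\tau=iw/(2\pi)$ we have $D=pD_1-KD_p+pD_{p^2}$, where
\[
D_d:=L(ds)-\Re L(dw)=g(d\tau)-g(id\,\Im\tau)\ge0 .
\]
Define $h$ by $Y(\tau)=2\pi/(sh)$. Then $h\ge\min(4,1+u^2)$, and
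\begin{equation}\label{D1}
D_1\ge\gamma\bigl(2\pi/(sh)\bigr)-\gamma(2\pi/s)-0.0056 .
\end{equation}
Suppose that $D$ is bounded below by a nondecreasing function of $h$ whose values at $h=1.36,\,1.64,\,2,\,4$ are at least $d_1,\dots,d_4$. Then
\begin{equation}\label{step}
J_2\le0.2e^{-d_1}+0.2e^{-d_2}+0.733e^{-d_3}+(\pi/s-\sqrt3)e^{-d_4}.
\end{equation}
Put $x=2\pi^2/(3t)$. There are three cases.

\medskip\noindent
{\it Case 1.} $t>5.4$. Here $KD_p\le2KL(t)<0.01525B$. So \eqref{D1} gives a nondecreasing lower bound for $D$, which for $h\le4$ is at least
\[
\tfrac B2(1-1/h)-\tfrac p4\log h-0.0171B .
\]
We may take $(d_i)=(0.089,\,0.137,\,0.175,\,0.244)B$, and $\pi/s<0.14B$. Since $B>21$, \eqref{step} yields $J_2<0.37/\sqrt B$.

\medskip\noindent
{\it Case 2.} $t\le5.4$ and $x\le p^2/3$. Note that $x>1.2$. We have $Y(p\tau)\ge Y(\tau)/p$ and $L(4\pi^2/t)<0.0007$, so
\[
D_p\le\gamma\bigl(2\pi/(th)\bigr)-\gamma(2\pi/t)+0.0051 .
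\]
With \eqref{D1} this gives $D\ge\Psi(h)-0.0051K-0.0056p$, where
\[
\Psi(h)=\frac14\int_1^h\max\Bigl(0,\ \min\Bigl(\frac{p^2x}v,\,K-\frac xv\Bigr)-p\Bigr)\frac{dv}v .
\]
Clearly $\Psi$ is nondecreasing in $h$. For $h\le4$ the integrand is positive, so $\Psi(h)$ is concave in $x$ on $[1.2,p^2/3]$. For $1.2\le h\le4$ its values at the two endpoints are
\[
\frac14\Bigl(K\log1.2-0.2+p^2\Bigl(1-\frac{1.2}h\Bigr)-p\log h\Bigr),\qquad
\frac{K-p}4\log h-\frac{p^2}{12}\Bigl(1-\frac1h\Bigr).
\]
For $p\ge7$ we may therefore take $(d_i)=(0.099,\,0.17,\,0.25,\,0.43)k$. Also $\pi/s=3px/(2\pi)<0.72k^{3/2}$. Since $k\ge18$, \eqref{step} yields $J_2<0.33/\sqrt k$.

For $p=5$ we may take $(d_1,d_2,d_3)=(0.90,\,1.62,\,2.43)$. At $x=2$ we have $\Psi(4)>5.647$. So we may take $d_4=3.61$ if $x\le2$, and $d_4=5.48$ if $x\ge2$. In these ranges $\pi/s-\sqrt3$ is below $3.05$ and $18.17$ respectively. The last term of \eqref{step} is then below $0.083$, and $J_2<0.27$.

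\medskip\noindent
{\it Case 3.} $x>p^2/3$. Put $z=p\tau$ and $y=\Im z=t/(2\pi)<\pi/p^2$. By \eqref{mod},
\[
\Phi(w)=-k\log\frac{pw}{2\pi}+\Phi(w^*),\qquad w^*=\frac{4\pi^2}{p^2w}.
\]
In particular $F_p(e^{-s})\ge y^{-k}$. For $u\le\sqrt3$ we have $\Re w^*\ge p/2$, and Lemma \ref{lem1} gives
\[
\Re\Phi(w^*)\le\Phi(\Re w^*)\le pL(p/2)<\log1.6 .
\]
So $e^{-D}\le1.6|\zeta|^{-k}$ there. As $\int_{0.6}^{\sqrt3}|\zeta|^{-8}du<0.0756$, this range contributes at most $0.121\cdot1.36^{(8-k)/2}$ to $J_2$.

For $u\ge\sqrt3$ we use
\[
\log(y^{k/2}|F_p|)=Kg(z)-pg(z/p)-pg(pz).
\]
Let $Y=Y(z)$, and let $v=cz-a$ be a shortest vector of $\mathbb Zz+\mathbb Z$. The sublattices $\mathbb Zz+\mathbb Zp$ and $\mathbb Zpz+\mathbb Z$ have heights $Y(z/p)$ and $Y(pz)$, both at most $pY$. At most one of them contains $v$, and one does exactly when $p\mid ac$. A sublattice that does not contain $v$ has height at most $\max(Y/p,p/Y)$, since its vectors are multiples of $pv$ or have length at least $y/|v|$. Differentiation shows that both
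\begin{gather*}
K\gamma(Y)-2p\gamma(\max(p,Y/p)),\\
K\gamma(Y)-p\gamma(pY)-p\gamma(\max(Y/p,p/Y))-\tfrac k2\log Y
\end{gather*}
are nonincreasing for $Y\ge1$. Also $\gamma(3/\pi)<\gamma(1)+0.0003$. Put
\[
C=\exp\bigl(K\gamma(1)-2p\gamma(p)+0.0047K+0.0112p\bigr)\le11.5\,e^{0.54(k-8)}.
\]
By \eqref{g}, $y^{k/2}|F_p|$ is at most $CY^{k/2}$ if $Y>1$ and $p\mid ac$, and at most $C$ otherwise. Accordingly $e^{-D}\le C(y/|cz-a|)^k$ or $e^{-D}\le Cy^{k/2}$.

In the first alternative we may take $c\ge1$, and $c=1$ forces $a=0$. The number $\nu_c$ of reduced fractions $a/c$ modulo $p$ with $p\mid ac$ is $\phi(c)$ if $p\nmid c$, and is always at most $c^2$. Thus $\sum_{c\ge2}\nu_cc^{-8}<0.00435$. Since $D$ is even in $u$, the range $u\ge\sqrt3$ contributes at most
\[
C\Bigl(\frac p2y^{k/2-1}+\int_{\sqrt3}^\infty\frac{du}{|\zeta|^k}+\sum_{c\ge2}\frac{\nu_c}{c^k}\int_0^\infty\frac{du}{|\zeta|^k}\Bigr)
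\le2^{8-k}C\,(0.005+0.00125+0.00215).
\]
Adding the two ranges gives $J_2<0.22\,e^{-0.153(k-8)}$.

\medskip
In each case \eqref{J1} shows that $J_1>J_2$. Hence $F_p\succeq0$, and Theorem \ref{thm2} is proved.

\section{Proof of Theorems \ref{thm3} and \ref{thm4}}

Let $N=pp'$ with $p<p'$, and put $a=-e(1)$, $x=e(p)$, $y=e(p')$. The coefficient of $q$ is $a$, so $a\ge0$ is necessary. Assume this and \eqref{cusp}. The latter says that $\Delta_\infty\ge0$ and
\begin{equation}\label{poly}
x\le pa,\qquad y\le p'a,\qquad
\frac xp\Bigl(1-\frac1{p'^2}\Bigr)+\frac y{p'}\Bigl(1-\frac1{p^2}\Bigr)\le a\Bigl(1-\frac1{N^2}\Bigr).
\end{equation}
If $x\le0$, then
\[
f=C_{p'}(q)^a\,C_{p'}(q^p)^{-x}\,C_p(q^{p'})^{p'a-y}\,E(q^N)^{-N\Delta_\infty}\succeq0 .
\]
The case $y\le0$ is symmetric. So let $x,y\ge1$. Then $a\ge1$, and $(x,y)/a$ lies in the pentagon with vertices
\[
(0,0),\quad(p,0),\quad(p,1/p'),\quad(1/p,p'),\quad(0,p').
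\]
These are the values of $(x,y)$ for the core blocks of types $(N,\infty)$, $(p,\infty)$, $(p,p')$, $(p',p)$, $(p',\infty)$, each of which has $a=1$ and $\Delta_\infty=0$. Hence $f=e^\Phi E(q^N)^{-N\Delta_\infty}$, where $\Phi$ is a combination of these blocks with total weight $a$. Proposition \ref{crit} gives $f\succeq0$ when $a\ge A_1$, where $A_1$ is an absolute integer. So far $p$ and $p'$ are arbitrary.

Now let $a<A_1$ and let $p'$ be large. If $x=pa$, then \eqref{poly} gives $y\le a/p'<1$, which is excluded. So $x\le pa-1$, and the blocks with $N_i\ge p'$ have total weight at least $1/p$. For $n<p'$ the coefficient of $q^n$ in $e^\Phi$ is that in $C_p(q)^a/E(q^p)^{pa-x}\succeq0$. For $n\ge p'$ put $U=\sqrt{p'/(2A_1)}$. Then
\[
\sum_i\frac{\lambda_iU_i}{\log U_i}\gg\max\bigl(\min(p,U)^{1/2},\,U^{1/2}/p\bigr)\ge U^{1/6},
\]
so Proposition \ref{crit} applies. This proves Theorem \ref{thm3}.

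For Theorem \ref{thm4}, prime powers are covered by Theorem \ref{thm2}. Two cases remain.

\medskip\noindent
{\it Case 1.} $N=pp'$. By Gordan's lemma, the eta products satisfying \eqref{cusp} and $e(1)\le0$ have finitely many generators $g_1,\dots,g_r$. We have just seen that $g_i^{A_1}\succeq0$. So the set of $(n_i)\in\mathbb Z_{\ge0}^r$ with $\prod g_i^{n_i}\succeq0$ is stable under adding $A_1$ to a coordinate. By Dickson's lemma it has finitely many minimal elements in each residue class modulo $A_1$. The corresponding products, together with the $g_i^{A_1}$, generate the monoid.

\medskip\noindent
{\it Case 2.} $N$ is neither a prime power nor a product of two primes. If $N$ has at least three distinct prime factors, let $p$ be the least and $d_1,d_2$ two others. Otherwise $p^2p'\mid N$ for some primes $p\ne p'$, and we put $d_1=p^2$, $d_2=p'$. In both situations, an eta product of level $N$ with $e(1)=0$ has $-e(p)$ as its coefficient of $q^p$. So a nonnegative one has either $e(1)<0$, or $e(1)=0$ and $e(p)\le0$. Finite generation would thus give a constant $C$ with $e(p)\le-Ce(1)$ throughout the monoid. We contradict this by finding, for each $r\ge1$, positive integers $a,b$ with
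\begin{equation}\label{ex}
\frac{E(q^p)^{ra}}{E(q)^aE(q^{d_1})^bE(q^{d_2})^b}\succeq0 .
\end{equation}

Every $n$ beyond some $n_0$ is a sum $n'+n''$ of positive multiples of $d_1$ and $d_2$, with $|n'-n/2|\le d_1d_2$. Moreover
\[
\frac{1-q^n}{(1-q^{n'})(1-q^{n''})}=\frac1{1-q^{n'}}+\frac{q^{n''}}{1-q^{n''}}\succeq0 .
\]
Each $n'$ and $n''$ is used a bounded number of times. So, for given $a$, a power of $E(q^{d_1})E(q^{d_2})$ absorbs all factors $1-q^n$ with $n>n_0$ in the numerator of \eqref{ex}. Since $1/((1+q)E(q))\succeq0$, it remains to treat the polynomial
\[
Q(q)=\Bigl((1+q)\prod_{p\mid n,\ n\le n_0}(1-q^n)^r\Bigr)^a .
\]
Its coefficient of $q^i$ is asymptotic to $a^i/i!$ as $a\to\infty$. Fix $a$ so that these coefficients are positive for $0\le i<d_1$.

Let $U=(1-q^{d_1d_2})/(1-q^{d_2})$, and write $QU^j=\sum_{i<d_1}q^iQ_i(q^{d_1})$. We claim that all $Q_i$ are positive on $[0,1)$ when $j$ is large. For $j=0$ we have $Q_i(q^{d_1})>0$ on some interval $0\le q\le q_0$. This persists for every $j$, because $U\succeq0$. For $q_0\le q<1$ we use
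\[
d_1q^iQ_i(q^{d_1})=\sum_{\zeta^{d_1}=1}\zeta^{-i}Q(\zeta q)U(\zeta q)^j .
\]
If $\zeta\ne1$, the ratio $|U(\zeta q)|/U(q)=(1-q^{d_2})/|1-\zeta^{d_2}q^{d_2}|$ is less than $1$ on $[q_0,1]$ and vanishes linearly at $q=1$. On that interval $Q(q)$ is at least a positive constant times a power of $1-q$. So the term $\zeta=1$ dominates for large $j$, and the claim follows.

By a classical theorem of Bernstein, a polynomial positive on $[0,1]$ is a nonnegative combination of products $x^\mu(1-x)^\nu$. Apply it to each $Q_i$ after removing any zero at $1$. It shows that $QU^j/(1-q^{d_1})^{j'}\succeq0$ for large $j'$. Dividing by $(1-q^{d_1d_2})^j$, we get
\[
\frac{Q(q)}{(1-q^{d_1})^{j'}(1-q^{d_2})^j}\succeq0 .
\]
This proves \eqref{ex} for large $b$, and with it Theorem \ref{thm4}.

\section{Further Products with Nonnegative Coefficients}

Proposition \ref{crit} also extends \eqref{core} to unequal moduli, with no divisibility assumption.

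\begin{cor}
There is an absolute constant $d_0$ such that, for all integers $d_1,\dots,d_r\ge d_0$,
\[
\frac{E(q^{d_1})\cdots E(q^{d_r})}{E(q)}\succeq0
\quad\text{if and only if}\quad
\frac1{d_1}+\dots+\frac1{d_r}\le1 .
\]
\end{cor}

\begin{proof}
The condition is $\Delta_\infty\ge0$, so it is necessary. If it holds, choose $\lambda_i\ge1/d_i$ with $\sum\lambda_i=1$. It suffices to show that $\prod C_{d_i}^{\lambda_i}\succeq0$. For $n<d_0$ the coefficient of $q^n$ is that in $1/E(q)$. For $n\ge d_0$ every $U_i$ is at least $\sqrt{d_0/2}$, and Proposition \ref{crit} applies.
\end{proof}

We do not know whether the hypothesis $d_i\ge d_0$ can be removed.

\end{document}
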